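\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cQ{{\cal Q}}
\def\cX{{\cal X}}
\newcommand{\lda}{\lambda}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tpp}{{\rm top}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\begin{center}
{\Huge\sffamily Classification of integrable defects\\[3mm] in the sine-Gordon model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
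We classify the local defects of the classical sine-Gordon model that conserve a charge other than the energy. The defect may carry any finite number of internal variables and may join any number of half-lines. It is assumed to be analytic, to be canonical for the equal-space Poisson bracket, and to have a non-degenerate static solution. If it conserves one charge which is not a multiple of the energy on any half-line, then it responds to incoming waves exactly like a network of frozen B\"acklund transformations, in which the half-lines are glued in pairs or closed by a Dirichlet or Neumann condition. In particular, no such defect both reflects and transmits. The main step holds for every massive bulk potential: one extra conservation law forbids diffraction, so that the nonlinear defect is determined by its linear scattering matrix. We deduce two forms of the conjecture that a momentum conserving defect is integrable.
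\end{abstract}

\section{Introduction}

A defect is the simplest way to break the translation invariance of a model, and integrable field theories are among the few settings in which its effect can be computed exactly. This works only if the defect respects the conservation laws of the bulk, which is a severe restriction. A basic problem of the subject is to find all the defects that do so.

The first answers came from quantum theory. Delfino, Mussardo and Simonetti \cite{DMS} found that factorized scattering does not allow an impurity in an interacting theory to both reflect and transmit, and their argument was extended in \cite{CFG}. The Reflection-Transmission algebras of \cite{MRS} provide a different framework, in which the two processes can coexist.

The classical theory began with Bowcock, Corrigan and Zambon \cite{BCZ}. They added a Lagrangian supported at a point and asked for a conserved momentum. For the sine-Gordon model they obtained a B\"acklund transformation frozen at the defect. Such defects conserve all the bulk charges \cite{VC,HK}, and were related to the classical $r$-matrix in \cite{HK,AD}. An internal variable was introduced in \cite{CZ09}, and it was shown in \cite{CZ18} that the resulting type II defects conserve momentum only for the known integrable potentials. Several internal variables were considered in \cite{BB,Br}, and junctions of several half-lines in \cite{Sob,CZ20}. In parallel, integrable boundary conditions were selected by higher charges or symmetries \cite{GZ,Hab} and related to the Dirichlet condition by B\"acklund transformations, see e.g.\ \cite{SSW}. Caudrelier and Kundu \cite{CK} and Caudrelier \cite{Cau} then recognized B\"acklund defects as canonical transformations for a second, equal-space, Poisson bracket.

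These works start from a particular form of the defect, and two general questions were left open. The first is whether there is anything beyond B\"acklund defects. It is raised at the end of \cite{Cau}, which asks for classical systems with both reflection and transmission. The second is whether conservation of momentum implies integrability, as it does in the examples and as is expected in \cite{CZ09,BB}.

We address both questions without an ansatz, keeping from \cite{Cau} only the property of being canonical. For the sine-Gordon model, one extra charge forces the defect to be built from B\"acklund transformations (Theorem \ref{main}). Hence a defect that reflects and transmits, or a vertex that couples three or more half-lines, conserves no charge other than the energy (Corollary \ref{nogo}). For general potentials, a controllable momentum conserving defect conserves every bulk charge that does not distinguish fields of equal mass (Theorem \ref{momentum}). For a single field, a non-trivial momentum conserving defect exists only in the free, sine-Gordon, sinh-Gordon and Tzitz\'eica models (Theorem \ref{potentials}).

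The use of one additional integral order by order in perturbation theory goes back to Zakharov and Schulman \cite{ZS}, and has a quantum counterpart in \cite{Parke}. We organize the expansion with nilpotent plane waves, as in \cite{RS}, and return to actual solutions through the Volterra kernels of control theory \cite{Rugh}.

Section \ref{general} defines the class of defects and proves, for any potential, that an extra conservation law forbids diffraction. Section \ref{sG} contains the classification for the sine-Gordon model, and Section \ref{mom} treats momentum conservation. Section \ref{conclusions} discusses the scope of the results. Two analytic arguments are given in the appendices.

\section{Local defects with an extra conservation law}\label{general}

\subsection{Defect conditions and the equal-space bracket}

Let $\phi(x,t)\in\RR^N$, $x\ge 0$, satisfy
\begin{equation}\label{bulk}
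\phi_{tt}-\phi_{xx}+V'(\phi)=0\,,
\end{equation}
with $V$ analytic. A defect on the line takes this form after folding, and a star graph after assigning one component to each leg. We write $u=\phi(0,t)$ and $p=\phi_x(0,t)$. The combination $\dot u+p$ is the signal that the bulk sends to the origin.

\begin{definition}
A \emph{junction} is a boundary condition of the form
\begin{equation}\label{junction}
\dot z=f(z,c)\,,\qquad u=h(z)\,,\qquad c=\dot u+p\,,
\end{equation}
where $z$ ranges over an open subset of $\RR^d$, $d\geq 0$, and $f,h$ are analytic. A \emph{local function} is an analytic function of $z$, the input $c$, and finitely many time derivatives of $c$. The junction is \emph{canonical} if there is a two-form $\varpi$ in these variables such that
\begin{equation}\label{canonical}
\sum_j\delta u_j\wedge\delta p_j=\frac{d\varpi}{dt}\,.
\end{equation}
\end{definition}
We also allow complex $z$, with $f$ and $h$ holomorphic. The input and the initial value of $z$ are arbitrary. An identity between local functions that holds on all solutions is therefore an identity in the independent variables $z,c,\dot c,\dots$

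The time integral of the left-hand side of \eqref{canonical} is, up to sign, the symplectic form of the equal-space bracket of \cite{CK,Cau}. Condition \eqref{canonical} holds for Lagrangian defects. Indeed, add to the bulk action the time integral of $\theta(z)\cdot\dot z-\cB(z)$, with $u=h(z)$, and let $\Omega_{kl}=\partial_k\theta_l-\partial_l\theta_k$. The Euler--Lagrange equations at the origin are
\begin{equation}
(h'^{\,T}h'-\Omega)\,\dot z=h'^{\,T}c-\nabla\cB\,.
\end{equation}
They have the form \eqref{junction} whenever $\ker h'\cap\ker\Omega=0$, and \eqref{canonical} holds with $\varpi=-\delta(\theta\cdot\delta z)$. This covers the defects of \cite{BCZ,CZ09,BB}, $\delta$-impurities, Kirchhoff vertices, and every defect Lagrangian with an invertible Legendre transformation.

A \emph{rest state} is a static solution of \eqref{bulk} and \eqref{junction} that tends, as $x\to\infty$, to a vacuum, that is, to a non-degenerate minimum of $V$. It is \emph{non-degenerate} if the linearized static problem has no non-zero solution $(\delta\phi,\delta z)$ with $\delta\phi$ decaying. Local functions need only be defined near the rest state under consideration.

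A \emph{conservation law} is an identity $\rho_t+J_x=0$ on the solutions of \eqref{bulk}. Here $\rho$ and $J$ are analytic in $\phi$, $\phi_x$ and finitely many of their time derivatives, and vanish at the vacuum. The junction \emph{conserves} it if
\begin{equation}\label{conserved}
J|_{x=0}+\frac{dG}{dt}=0
\end{equation}
for some local function $G$, so that $\int_0^\infty\rho\,dx+G$ is constant in time.

Internal variables can be redefined or added without any effect on the fields, so junctions must be compared through their responses.
\begin{definition}
Two junctions, with rest states that agree in the bulk, are \emph{equivalent} if, when started from rest and driven by the same continuous input, they produce the same $u$ and $p$ for as long as both solutions exist.
\end{definition}
The input is not assumed to be small.

\subsection{Multi-wave solutions and the scattering matrix}\label{waves}

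In the rest of Section \ref{general}, the junction is canonical and has a non-degenerate rest state in which $\phi$ is constant. We choose coordinates so that $\phi=0$ and $z=0$ there, and $V''(0)=M^2$ with $M=\diag(m_1,\dots,m_N)$, $m_j>0$. Since $u=h(z)$, we may use $a=c+Mu$ as the input without changing the notion of equivalence. Then
\begin{equation}
\dot z=F(z,a)=Az+Ba+\dots\,,\qquad u=Cz+\dots
\end{equation}
A static solution of the linearized bulk equation decays if and only if $p=-Mu$, that is, $a=0$. So non-degeneracy means that $A$ is invertible.

Let $e_1,\dots,e_n$ be commuting symbols with $e_i^2=0$ and $\partial_te_i=s_ie_i$. They stand for infinitesimal multiples of $e^{s_it}$. For a non-empty set $I$ of indices, put $e_I=\prod_{i\in I}e_i$ and $s_I=\sum_{i\in I}s_i$. An \emph{$n$-wave solution} is a solution of the form $z=\sum z_Ie_I$, $a=\sum a_Ie_I$. The subscript ``top'' refers to the set of all indices.

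If no $s_I$ is an eigenvalue of $A$, then $a$ determines $z$, because $(s_I-A)z_I-Ba_I$ is a polynomial in coefficients indexed by proper subsets of $I$. By induction on $|I|$, every local function $Y$ vanishing at rest has coefficients
\begin{equation}\label{kernels}
Y_I=\sum_{k\ge1}\ \sum_{I=I_1\sqcup\dots\sqcup I_k}Y^{[k]}(s_{I_1},\dots,s_{I_k})(a_{I_1},\dots,a_{I_k})\,,
\end{equation}
where the inner sum is over unordered partitions. The kernel $Y^{[k]}$ is $k$-linear in the amplitudes and rational in the frequencies. It has poles only where a partial sum of the frequencies is an eigenvalue of $A$. In particular it is analytic near the origin. The first kernel of $u$ is $H(s)=C(s-A)^{-1}B$. The following fact is proved in Appendix \ref{AppA}.

\begin{proposition}\label{volterra}
Two junctions with the same kernels $u^{[k]}$ for all $k$ are equivalent.
\end{proposition}

Unless stated otherwise, frequencies are now small complex numbers. \emph{Generic} means outside the zero set of a non-zero analytic function. Let $\kappa(s)=\diag(\kappa_j(s))=(M^2+s^2)^{1/2}$, an even function with $\kappa(0)=M$. An $n$-wave solution extends to $x>0$ by solving successively
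\begin{equation}\label{ODE}
\phi_I''-\kappa(s_I)^2\phi_I=\big[V'(\phi)-M^2\phi\big]_I\,.
\end{equation}
A single wave $\psi=e^{\kappa x}\alpha+e^{-\kappa x}\gamma$ of frequency $s$ satisfies the junction condition $u=H(s)a$ if and only if $\gamma=S(s)\alpha$, where
\begin{equation}\label{S}
S=-X(s,\kappa)^{-1}X(s,-\kappa)\,,\qquad X(s,\kappa)=1-H(s)(s+M-\kappa)\,.
\end{equation}
Since $X=1$ at $s=0$, the matrix $S$ is analytic there. Its continuation to large imaginary $s$ is the usual \emph{scattering matrix}. Continuation of $s$ around all the points $im_j$ changes $\kappa$ into $-\kappa$. Hence $\det X(s,-\kappa)\not\equiv0$, the matrix $S$ is generically invertible, and
\begin{equation}\label{unitarity}
S(s,-\kappa)=S(s,\kappa)^{-1}\,.
\end{equation}
We call $\psi=e^{\kappa x}\alpha+e^{-\kappa x}S\alpha$ a \emph{scattering wave}. Its input $a$ is an invertible linear function of $\alpha$, since $a=2M\alpha$ at $s=0$.

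Suppose now that $s_\tpp=0$. Then the top coefficient of every time derivative vanishes. For any conservation law, $J_\tpp$ is therefore independent of $x$, and it is zero if the junction conserves the law. The same reasoning applies to the symplectic current, by \eqref{canonical}. Evaluate this current on the variations $e_i\partial/\partial e_i$ and $e_k\partial/\partial e_k$, which are derivations commuting with $\partial_t$. We obtain, for all $x$,
\begin{equation}\label{wronskian}
\sum_{I\ni i,\ I\not\ni k}\big(\phi_I\cdot\phi'_{I^c}-\phi'_I\cdot\phi_{I^c}\big)=0\,.
\end{equation}
For $n=2$ this is the reciprocity relation
\begin{equation}\label{reciprocity}
S(s)^T\kappa=\kappa\,S(-s)\,.
\end{equation}

Next consider a conservation law on bulk solutions alone. For $n=1$ and $s_1=0$, $J_\tpp$ is a combination of the functions $e^{\pm m_jx}$ and is constant, so it vanishes. Thus the linear part of $J$ is a time derivative, and \emph{$J_\tpp$ does not involve $\phi_\tpp$ when $s_\tpp=0$}. For $n=2$ and $s_1=-s_2=s$, it is bilinear in the waves $e^{\kappa x}\alpha_i+e^{-\kappa x}\gamma_i$ and independent of $x$. So
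\begin{equation}\label{symbol}
J_\tpp=2\gamma_2\cdot\kappa\,w(s)\,\alpha_1+2\gamma_1\cdot\kappa\,w(-s)\,\alpha_2
\end{equation}
for an analytic matrix $w$, with $w_{ij}=0$ if $m_i\ne m_j$. We call $w$ the \emph{symbol} of the law. The energy has $J=-\phi_t\cdot\phi_x$ and $w=s$. The momentum has $J=V-V(0)-\frac12(\phi_t^2+\phi_x^2)$ and $w=\kappa$. The mirror image of a law under $x\to-x$ has symbol $-w(-s)^T$.

If $w=\diag(w_j)$, then by \eqref{reciprocity} the expression \eqref{symbol} vanishes on scattering waves if and only if
\begin{equation}\label{linear}
S_{ij}(s)\,\big(w_j(s)+w_i(-s)\big)=0\qquad\text{for all }i,j\,.
\end{equation}
This is necessary for the junction to conserve the law.

\begin{definition}
A conservation law is \emph{dispersive} if its symbol is diagonal and no entry $w_j(s)$ is an affine function of $s$.
\end{definition}

\subsection{Absence of diffraction}

We shall use the following observation several times.
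\begin{quote}
$(*)$ If $k\ge3$ and the analytic functions $g_1,\dots,g_k$ are not all affine, then $\sum g_i(s_i)$ is not constant on the hyperplane $\sum s_i=0$.
\end{quote}
Indeed, constancy gives $g_i'(s_i)=g_l'(s_l)$ for all $i,l$, and any two of the variables are independent.

Let $\psi_1,\dots,\psi_n$ be scattering waves with generic frequencies. By $(*)$, for $|I|\ge2$, no exponent $\sum_{i\in I}\pm\kappa_{j_i}(s_i)$ equals one of the numbers $\pm\kappa_j(s_I)$. So \eqref{ODE} has a unique solution $\Phi=\sum\Phi_Ie_I$ in which $\Phi_{\{i\}}=\psi_i$ and each $\Phi_I$ is a linear combination of the functions
\begin{equation}\label{exponentials}
\exp\Big(x\sum_{i\in I}\pm\kappa_{j_i}(s_i)\Big)\,.
\end{equation}
We call $\Phi$ the \emph{undiffracted} solution. It contains no free wave at a combination frequency, and it depends on the junction only through $S$.

Assume that the junction conserves a dispersive law, with symbol $w$. We show by induction on $n$ that the boundary data of $\Phi$ satisfy the junction condition. For $n=1$ this is the definition of $S$. Let $n\geq2$ and suppose the claim known for fewer waves. Only the top equation of \eqref{kernels} for $u$ remains. It prescribes $u_\tpp-H(s_\tpp)a_\tpp$ in terms of lower coefficients. Since $X$ is invertible, it is satisfied after adding to $\Phi_\tpp$ an outgoing wave $e^{-\kappa(s_\tpp)x}D$, for a unique vector $D$. This vector is multilinear in the incoming amplitudes $\alpha_1,\dots,\alpha_n$, and we must show that $D=0$.

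Introduce one more scattering wave $\psi_0$, with $s_0=-(s_1+\dots+s_n)$. We may assume that each $\alpha_i$, $0\le i\le n$, is a coordinate vector, with index $j_i$. Let $D^{(i)}$ be the vector $D$ associated with the $n$ waves other than $\psi_i$. Any $n$ of the frequencies are independent, so all these vectors are defined generically. We construct an $(n+1)$-wave solution $\phi$ of the junction by setting
\begin{equation}
\phi_I=\Phi_I\quad\text{if }|I|<n\,,\qquad \phi_I=\Phi_I+e^{-\kappa(s_i)x}D^{(i)}\quad\text{if }I=\{i\}^c\,.
\end{equation}
For the top coefficient we take any input and solve \eqref{kernels} and \eqref{ODE}.

The total frequency is zero, so \eqref{wronskian} holds and $J_\tpp=0$ for all $x$. Neither identity involves $\phi_\tpp$, so both are finite sums of exponentials in $x$. We extract their constant terms. The terms built from $\Phi$ alone have exponents $\sum_{i=0}^n\pm\kappa_{j}(s_i)$, with $j$ depending on $i$. These are generically non-zero by $(*)$. In every other term, some $D^{(i)}$ is multiplied by $\psi_i$ and by nothing else. Put $d_i=\alpha_i\cdot\kappa(s_i)D^{(i)}$. The constant term of \eqref{wronskian} for the pair $(0,i)$ is $2(d_i-d_0)$. By \eqref{symbol}, that of $J_\tpp$ is $2\sum_iw_{j_i}(s_i)d_i$. Therefore
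\begin{equation}
\Big(\sum_{i=0}^nw_{j_i}(s_i)\Big)\,d_0=0\,.
\end{equation}
The first factor is generically non-zero by $(*)$. As $\alpha_0$ was an arbitrary coordinate vector, $D=D^{(0)}=0$. This completes the induction and gives the following result.

\begin{proposition}\label{nodiff}
If the junction conserves a dispersive law, then every undiffracted solution built from scattering waves with small generic frequencies satisfies the junction condition.
\end{proposition}

Suppose that two junctions have the same $S$ and that each conserves some dispersive law. Then the same boundary data, those of $\Phi$, satisfy both. The inputs $a_{\{i\}}$ of the individual waves are arbitrary, so \eqref{kernels} and induction on $n$ show that the kernels $u^{[n]}$ agree for small generic frequencies. Being rational, they agree identically. Proposition \ref{volterra} now yields

\begin{theorem}\label{rigidity}
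Let two canonical junctions for the same potential have non-degenerate rest states at the same vacuum. If each conserves a dispersive law, and their scattering matrices are equal, then they are equivalent.
\end{theorem}

Proposition \ref{nodiff} also controls the other conservation laws. Let $K$ be the flux of a law whose symbol is diagonal and satisfies \eqref{linear}. Take $n$ scattering waves with total frequency zero, and a solution of the junction whose coefficients below the top are the $\Phi_I$. Then $K_\tpp=0$. For $n=1$ and $n=2$ we have seen this in Section \ref{waves}. For $n\ge3$ and generic frequencies, $K_\tpp$ is independent of $x$ and is a sum of exponentials \eqref{exponentials} with non-zero exponents, so it vanishes. By \eqref{kernels} and induction,
\begin{equation}\label{vanishing}
K^{[n]}(s_1,\dots,s_n)=0\quad\text{on}\quad s_1+\dots+s_n=0\,,\qquad n\ge1\,.
\end{equation}
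Call the junction \emph{controllable} if the ranges of the matrices $A^kB$, $k\ge0$, span the state space. This means that every linear internal mode can be excited from outside. We show in Appendix \ref{AppB} that \eqref{vanishing} then makes $K$ the time derivative of a local function. Hence:

\begin{theorem}\label{all}
Let a canonical junction have a non-degenerate rest state at a vacuum, be controllable, and conserve one dispersive law. Then it conserves every law whose symbol is diagonal and satisfies \eqref{linear}.
\end{theorem}

\section{Sine-Gordon model with a defect: classification}\label{sG}

We now take $N$ legs, each carrying a sine-Gordon field with its own parameters $m_j,\beta_j>0$:
\begin{equation}
V=\sum_{j=1}^N\frac{m_j^2}{\beta_j^2}\,(1-\cos\beta_j\phi_j)\,.
\end{equation}
Different wave speeds are included, since they can be removed by rescaling $x$ and $\phi_j$ on each leg. When one leg is discussed we drop its index and use the variable
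\begin{equation}
\lda=\frac{s+\kappa}{m}\,,\qquad s=\frac m2\Big(\lda-\frac1\lda\Big)\,,\qquad\kappa=\frac m2\Big(\lda+\frac1\lda\Big)\,.
\end{equation}

\subsection{Review of the charges and of frozen B\"acklund transformations}\label{review}

The model has a conservation law of every odd spin \cite{FT}. With $\partial_\pm=\partial_t\pm\partial_x$, the law of spin $2r-1>0$ can be written $\partial_-\Theta_++\partial_+\Theta_-=0$. The functions $\Theta_\pm$ are even in $\phi$, with quadratic parts $(\partial_+^r\phi)^2$ and $m^2(\partial_+^{r-1}\phi)^2$. Substituting $J=\Theta_--\Theta_+$ in \eqref{symbol} gives $w=2(-1)^{r-1}(m\lda)^{2r-1}$. The laws of negative spin are the mirror images.

By a \emph{charge} we mean a sum over the legs of finite linear combinations of these laws, with coefficients that may depend on the leg. Its symbol on each leg is an odd Laurent polynomial in $\lda$, which determines it. This polynomial is affine in $s$ only when it is a multiple of $\lda-\lda^{-1}$. So \emph{a charge is dispersive if and only if there is no leg on which it is a multiple of the energy}, the zero multiple included.

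For $\sigma\in\CC^*$, the frozen B\"acklund transformation $L_\sigma$ of \cite{BCZ} relates inner data $(\tu,\tp)$ to outer data $(u,p)$ by
\begin{equation}\label{link}
\begin{aligned}
(\dot{\tu}+\tp)-(\dot u+p)&=\frac{2m\sigma}{\beta}\,\sin\frac{\beta(\tu+u)}2\,,\\
(\dot{\tu}-\tp)+(\dot u-p)&=-\frac{2m}{\beta\sigma}\,\sin\frac{\beta(\tu-u)}2\,.
\end{aligned}
\end{equation}
Exchanging the inner and outer data turns $L_\sigma$ into $L_{-\sigma}$. We use two known properties. First, $L_\sigma$ is canonical \cite{Cau}: directly from \eqref{link},
\begin{equation}
\delta\tu\wedge\delta\tp-\delta u\wedge\delta p=\frac d{dt}(\delta\tu\wedge\delta u)\,.
\end{equation}
Second, it conserves every charge: $J[\tu,\tp]-J[u,p]$ is the time derivative of an entire function of the data and finitely many of their derivatives. See \cite{VC} and \cite[Section 3.1.2]{Cau}; the identity is algebraic and holds for complex $\sigma$.

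We can attach $L_\sigma$ to a leg of a junction, using the boundary data of that leg as inner data. The result is again a junction, with state $(z,u)$. Indeed, the first line of \eqref{link} expresses the old input in terms of the new input and the state. The second line then gives $\dot u-p$, and so $\dot u$. By the two properties above, this operation preserves canonicity and the conservation of each charge.

The \emph{elementary} junctions are the Neumann condition $p=0$, the Dirichlet condition $u=0$, and the gluing
\begin{equation}\label{gluing}
u_i=\varepsilon u_j\,,\qquad p_i=-\varepsilon p_j\,,\qquad\varepsilon=\pm1\,,
\end{equation}
of two legs with the same $m$ and $\beta$.

\begin{definition}
A \emph{B\"acklund network} is a disjoint union of elementary junctions, with finitely many transformations $L_\sigma$, $\sigma\in\CC^*$, attached successively to its legs.
\end{definition}

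Elementary junctions are canonical. The gluing conserves every charge whose two parts are mirror images of each other. The Neumann and Dirichlet conditions conserve every mirror invariant charge, since its flux is odd in $p$ and hence, being even in $\phi$, also odd in $u$. Every B\"acklund network is therefore canonical and conserves infinitely many dispersive charges. One of them has symbol $\lda^3-\lda^{-3}$ on each leg.

At the vacuum, the linearization of \eqref{link} is equivalent to
\begin{equation}\label{linlink}
(\lda-\sigma)\,\widetilde\alpha=(\lda+\sigma)\,\alpha\,,\qquad(1-\sigma\lda)\,\gamma=(1+\sigma\lda)\,\widetilde\gamma\,.
\end{equation}
Put $\tau_\sigma(\lda)=(\lda+\sigma)/(\lda-\sigma)$. The gluing \eqref{gluing}, with $L_{\sigma_1},\dots,L_{\sigma_k}$ attached to leg $j$, has $S_{ii}=S_{jj}=0$ and
\begin{equation}\label{T}
S_{ij}=T(\lda)\,,\qquad S_{ji}=T(1/\lda)\,,\qquad T=\varepsilon\prod_{l=1}^k\tau_{\sigma_l}\,.
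\end{equation}
The Neumann ($\varepsilon=1$) or Dirichlet ($\varepsilon=-1$) condition, with the same transformations attached, has reflection factor
\begin{equation}\label{R}
R=\varepsilon\prod_{l=1}^k\tau_{\sigma_l}(\lda)\,\tau_{\sigma_l}(1/\lda)=\varepsilon\prod_{l=1}^k\frac{b_l+\kappa}{b_l-\kappa}\,,\qquad b_l=\frac m2\Big(\sigma_l+\frac1{\sigma_l}\Big)\,.
\end{equation}
If no $\sigma_l$ equals $1$, the vacuum rest state is non-degenerate. To see this, set $\lda=1$ in \eqref{linlink}. The condition $\alpha=0$ propagates inwards, the elementary junction turns it into $\gamma=0$, and this propagates outwards.

\subsection{Reflection versus transmission}\label{RT}

In this subsection and the next, the junction is canonical, has a non-degenerate rest state at $\phi=0$, and conserves a dispersive charge. We show that three-wave solutions force $S$ to pair the legs.

Let $\psi_1,\dots,\psi_4$ be scattering waves with generic frequencies of sum zero, and let $\Phi$ be built from the first three. Put $g_j=m_j^2\beta_j^2$. The potential is even, so $\Phi_I=0$ for $|I|=2$, and \eqref{ODE} gives
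\begin{equation}
\big(\psi_4\cdot\Phi_\tpp'-\psi_4'\cdot\Phi_\tpp\big)'=-\sum_jg_j\,\psi_{1,j}\,\psi_{2,j}\,\psi_{3,j}\,\psi_{4,j}\,.
\end{equation}
The Wronskian on the left is a sum of exponentials with non-zero exponents. Its value at $x=0$ is therefore $-\cQ$, where
\begin{equation}\label{Q}
\cQ=\sum_jg_j\sum_{\epsilon\in\{\pm\}^4}\frac{\prod_{i=1}^4\psi^{\epsilon_i}_{i,j}}{\sum_{i=1}^4\epsilon_i\kappa_j(s_i)}\,,\qquad\psi_i^+=\alpha_i\,,\quad\psi_i^-=S(s_i)\alpha_i\,.
\end{equation}
By Proposition \ref{nodiff}, $\Phi$ solves the junction condition. Compare it with the three-wave solution that has the same inputs $a_{\{i\}}$ and all other $a_I$ equal to zero. The latter is analytic in the frequencies near the origin, by \eqref{kernels}. The top boundary data of the two solutions differ by those of a scattering wave of frequency $-s_4$, whose Wronskian with $\psi_4$ vanishes by \eqref{reciprocity}. Hence \emph{$\cQ$ is analytic near the origin of the hyperplane $\sum s_i=0$}.

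Set $(s_1,s_2,s_3,s_4)=(s,\hat s,-s+\eta,-\hat s-\eta)$ with $s,\hat s$ generic. A hat denotes evaluation at $\hat s$. The denominators in \eqref{Q} that vanish at $\eta=0$ are those with $\epsilon_3=-\epsilon_1$ and $\epsilon_4=-\epsilon_2$. They equal
\begin{equation}
\eta\,\big(\epsilon_1s/\kappa_j-\epsilon_2\hat s/\hat\kappa_j\big)+O(\eta^2)\,.
\end{equation}
Let $P_j$ be the projector on the $j$th coordinate and $Q_j=S(s)^{-1}P_jS(s)$. With $\zeta=\kappa S(-s)\alpha_3=S(s)^T\kappa\alpha_3$, we have at $\eta=0$
\begin{equation}
\psi^+_{1,j}\psi^-_{3,j}=\frac{\zeta\cdot P_j\alpha_1}{\kappa_j}\,,\qquad\psi^-_{1,j}\psi^+_{3,j}=\frac{\zeta\cdot Q_j\alpha_1}{\kappa_j}\,,
\end{equation}
and similarly for the waves $2$ and $4$. The vectors $\zeta$ and $\alpha_1$ are arbitrary. The vanishing of the residue of $\cQ$ at $\eta=0$ thus reads
\begin{equation}\label{CYB}
\sum_jg_j\left[\frac{P_j\otimes P_j-Q_j\otimes\hat Q_j}{s\hat\kappa_j-\hat s\kappa_j}+\frac{P_j\otimes\hat Q_j-Q_j\otimes P_j}{s\hat\kappa_j+\hat s\kappa_j}\right]=0\,.
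\end{equation}

As $\hat s\to s$, we have $s\hat\kappa_j-\hat s\kappa_j\sim-(\hat s-s)m_j^2/\kappa_j$. The residue of \eqref{CYB} there gives
\begin{equation}\label{residue}
\sum_j\beta_j^2\kappa_j\,P_j\otimes P_j=\sum_j\beta_j^2\kappa_j\,Q_j\otimes Q_j\,.
\end{equation}
Multiply by $1\otimes Q_l$ and take the trace over the second factor. This shows that $Q_l$ is diagonal. The $Q_l$ are rank one idempotents with sum $1$, so $Q_l=P_{\pi(l)}$ for a permutation $\pi$, which is locally constant in $s$. Equation \eqref{residue} becomes $\beta_l^2\kappa_l=\beta_{\pi(l)}^2\kappa_{\pi(l)}$ on an open set of frequencies. Hence $m_l=m_{\pi(l)}$ and $\beta_l=\beta_{\pi(l)}$.

The first fractions in \eqref{CYB} now sum to zero. What remains is a vanishing linear combination of the tensors $P_j\otimes P_{\pi(j)}-P_{\pi(j)}\otimes P_j$, with all coefficients non-zero. If $\pi(j)\neq j$, the term $P_j\otimes P_{\pi(j)}$ can only be cancelled when $\pi^2(j)=j$. Finally, $Q_l=P_{\pi(l)}$ means $P_lS=SP_{\pi(l)}$. We have obtained

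\begin{proposition}\label{pairing}
There is an involution $\pi$ of the set of legs, preserving $m$ and $\beta$, such that $S_{ij}=0$ unless $j=\pi(i)$.
\end{proposition}

Suppose that $S$ is \emph{indecomposable}, in the sense that the legs cannot be split into two groups between which $S$ vanishes identically. If a conserved charge is not dispersive, its symbol on some leg is a constant multiple of $s$. By \eqref{linear}, it is then the same multiple of $s$ on all legs. This proves

\begin{corollary}\label{nogo}
Let a canonical sine-Gordon junction have a non-degenerate rest state at the vacuum and an indecomposable scattering matrix. Assume that $N\ge3$, or that $N=2$ and a reflection coefficient is not identically zero, or that $N=2$ and $(m_1,\beta_1)\neq(m_2,\beta_2)$. Then every charge it conserves is a multiple of the total energy.
\end{corollary}

This applies to every repulsive $\delta$-impurity, and to every Kirchhoff vertex with at least three legs. Special vertices can transmit particular kinks without reflection \cite{Sob}, but they conserve no further charge.

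\subsection{Reconstruction from the scattering matrix}\label{reconstruction}

By Proposition \ref{pairing}, $S$ is a direct sum of blocks of size one or two. So is
\begin{equation}
H=(1+S)\big(s+M+\kappa+(s+M-\kappa)S\big)^{-1}\,.
\end{equation}
On each block $M$ is scalar, so \eqref{S} shows that the block of $S$ is a rational function of $\lda$. Relations \eqref{unitarity} and \eqref{reciprocity} become
\begin{equation}\label{symmetries}
S(-1/\lda)=S(\lda)^{-1}\,,\qquad S(1/\lda)=S(\lda)^T\,.
\end{equation}
Moreover, $S$ is regular at $\lda=1$.

Consider a block $\{i,j\}$ and put $T=S_{ij}$. Then \eqref{symmetries} gives $S_{ji}(\lda)=T(1/\lda)$ and
\begin{equation}\label{TT}
T(\lda)\,T(-\lda)=1\,.
\end{equation}
Hence $T$ has no zero or pole at $0$ or $\infty$, and its zeros are the negatives of its poles $\sigma_l$. It is thus of the form \eqref{T}, with $\sigma_l\ne1$.

For a block of size one, the reflection factor satisfies $R(1/\lda)=R(\lda)$. It is therefore a rational function of $\kappa$, and $R(\kappa)R(-\kappa)=1$. By the same argument it is of the form \eqref{R}, with poles $b_l\neq0,m$. We choose $\sigma_l$ to solve $m(\sigma_l+\sigma_l^{-1})=2b_l$, and then $\sigma_l\ne1$.

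We have found a B\"acklund network with the same scattering matrix as the given junction. By Section \ref{review} it is canonical, its vacuum is non-degenerate, and it conserves a dispersive charge. Theorem \ref{rigidity} shows that the two are equivalent.

\subsection{Static kinks and the classification theorem}

It remains to treat rest states that are not constant. These occur, for instance, for the boundary conditions of \cite{GZ}. We remove them with one B\"acklund transformation on each leg, in the spirit of \cite{SSW}.

Denote the boundary data of the given junction by $(\tu,\tp)$. Shift the fields by periods so that the rest state tends to $0$ at infinity. On each leg it is the vacuum or part of a static kink, so its boundary data satisfy
\begin{equation}
\tp_*=-\frac{2m}\beta\sin\frac{\beta\tu_*}2\,,\qquad|\beta\tu_*|<2\pi\,.
\end{equation}
A static linear perturbation decays if and only if $\delta\tp=-m\cos(\beta\tu_*/2)\,\delta\tu$.

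Attach $L_{-1}$ to every leg. Equations \eqref{link} take the form
\begin{equation}\label{strip}
\tp=\dot u-\frac{2m}\beta\sin\frac{\beta\tu}2\cos\frac{\beta u}2\,,\qquad
p=\dot{\tu}+\frac{2m}\beta\cos\frac{\beta\tu}2\sin\frac{\beta u}2\,.
\end{equation}
The new junction is canonical, conserves the same charges, and has a rest state with $u=p=0$. A static linear perturbation of this state satisfies
\begin{equation}
\delta\tp=-m\cos(\beta\tu_*/2)\,\delta\tu\,,\qquad\delta p=m\cos(\beta\tu_*/2)\,\delta u\,.
\end{equation}
If it decays then $\delta p=-m\,\delta u$, and so $\delta u=0$ because $\cos(\beta\tu_*/2)\ne-1$. The first relation says that the inner data define a decaying perturbation of the original rest state, which must vanish. So the new rest state is non-degenerate. By Section \ref{reconstruction}, the new junction is equivalent to a B\"acklund network ${\cal N}$.

Now take a solution of the original junction starting from rest. The first equation in \eqref{strip} determines $u$ for all times, starting from $u=0$, and the second defines $p$. This is a solution of the new junction starting from rest. It is therefore a solution of ${\cal N}$, for as long as the latter exists. Exchanging inner and outer data, we see that $(\tu,\tp)$ solves the network obtained by attaching $L_{+1}$ to every leg of ${\cal N}$. We arrive at the main result.

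\begin{theorem}\label{main}
Let a canonical junction of $N$ sine-Gordon fields have a non-degenerate rest state. If it conserves one charge which is not a multiple of the energy on any leg, then it is equivalent to a B\"acklund network. Conversely, every B\"acklund network is canonical and conserves infinitely many such charges.

When the rest state is the vacuum, the equivalence class is determined by the scattering matrix, which is a direct sum of blocks \eqref{T} and \eqref{R}.
\end{theorem}

For a defect on the line, the alternative is thus between two independent boundaries and a finite chain of frozen B\"acklund transformations, with a possible change of sign of the field.

Complex parameters cannot be avoided, even for real junctions: the poles of $T$ may come in conjugate pairs. The intermediate fields of the network are then complex, although its response is real. If all parameters are real, the equations of the network are globally Lipschitz and its solutions exist for all times. In general they exist on any given bounded interval when the input is close enough to its rest value.

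\section{Momentum conserving defects: integrability}\label{mom}

We return to general potentials and consider a defect on the line, with fields $\phi$ and potential $V$ for $x>0$, and fields $\tphi$ and potential $\tV$ for $x<0$. Throughout this section the folded junction is canonical, has a non-degenerate rest state at a vacuum, and conserves the total momentum.

\subsection{Higher spin charges}\label{higher}

After folding, the symbol of the total momentum is $\kappa$ on the fields from the right and $-\kappa$ on those from the left. So \emph{momentum is dispersive}, and the results of Section \ref{general} apply. Condition \eqref{linear} for the momentum says that $S_{ij}=0$ unless $i$ and $j$ lie on opposite sides and $m_i=m_j$.

Let $\tV=V$, with the same vacuum on both sides. Take a conservation law whose symbol $w$ is scalar on each eigenspace of $M$, and use it on both sides. The folded symbol is $w(s)$ on the right and $-w(-s)$ on the left. By the form of $S$ just found, \eqref{linear} holds. Theorem \ref{all} then gives

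\begin{theorem}\label{momentum}
Consider a controllable canonical defect between two copies of the theory \eqref{bulk}, with a non-degenerate rest state at the same vacuum on both sides. If it conserves momentum, then it conserves every bulk conservation law whose symbol is scalar on each eigenspace of $M$. If the masses are distinct, it conserves all bulk conservation laws.
\end{theorem}

The last statement covers, for example, the affine Toda theories of types $E_7$ and $E_8$. In any simply-laced affine Toda theory, the values of the charges form eigenvectors of the Cartan matrix (see \cite{Fr} and the references there). For spins congruent to $\pm1$ modulo twice the Coxeter number, this eigenvector is the vector of masses. So the theorem gives infinitely many conserved charges in those theories too.

\subsection{Admissible bulk potentials}

Now let there be one field on each side, with $V$ and $\tV$ arbitrary. Controllability is not assumed. Since $S$ is generically invertible, Section \ref{higher} shows that the masses have a common value $m$. A wave on which $\partial_+$ and $\partial_-$ act as $m\lda$ and $-m/\lda$ solves the linear defect conditions when $\tphi=T(\lda)\phi$. As in Section \ref{reconstruction}, $T$ is rational and satisfies \eqref{TT}. Put $\varepsilon=T(\infty)=\pm1$ and $v_k=V^{(k)}(0)$.

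Take $n\geq 2$ such waves, with parameters $\lda_i$ and unit amplitude on the right. In the undiffracted solution, each coefficient is a single exponential. On the right, its amplitude $y_I$ is given by $y_{\{i\}}=1$ and
\begin{equation}
m^2\Delta_I\,y_I=-\cA_I\,,\qquad\Delta_I=1-\sum_{i\in I}\lda_i\sum_{i\in I}\lda_i^{-1}\,,\qquad\cA_I=\big[V'(y)-m^2y\big]_I\,,
\end{equation}
where $y=\sum y_Ie_I$. On the left, the amplitude is $\widetilde y_I\prod_{i\in I}T(\lda_i)$, with $\widetilde y_I$ defined in the same way from $\tV$. The function $\cA=\cA_\tpp$ is rational and homogeneous of degree zero in the $\lda_i$. It equals $v_{n+1}$ plus a polynomial in $v_3,\dots,v_n$.

Call $(\lda_1,\dots,\lda_n)$ \emph{resonant} if $\Delta_\tpp=0$ and $\Delta_I\ne0$ for all other $I$ with $|I|\ge2$. Put $\lda_0=-\sum_{i\ge1}\lda_i$. At a resonant point, $\cA$ is the tree amplitude of the $n+1$ particles $\lda_0,\dots,\lda_n$.

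By Proposition \ref{nodiff}, the boundary data satisfy the top equation of \eqref{kernels} for $u$. This is an identity between rational functions of the $\lda_i$, so it extends beyond small frequencies. Multiply it by $\Delta_\tpp$ and evaluate at $(\nu\lda_1,\dots,\nu\lda_n)$, with $(\lda_i)$ resonant and $\nu$ generic. As a function of $\nu$, each $s_I$ is either zero or non-constant, so it is not an eigenvalue of $A$. The terms with $k\ge2$ in \eqref{kernels} are therefore regular and drop out. What remains says that the amplitudes $\cA$ on the right and $\widetilde\cA\prod_{i\geq1}T(\nu\lda_i)$ on the left form a linear solution with parameter $-\nu\lda_0$. Using \eqref{TT}, we find at every resonant point
\begin{equation}\label{boost}
\cA=\widetilde\cA\ \prod_{i=0}^nT(\nu\lda_i)\qquad\text{identically in }\nu\,.
\end{equation}

Resonant points exist for all $n$. For $n=2$ take $(1,e^{2\pi i/3})$, and for $n=3$ take $(1,2,-1)$. For $n\ge4$, consider
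\begin{equation}
Z=\{\Delta_\tpp=0\}=\Big\{\sum_{i=0}^n\lda_i=\sum_{i=0}^n\lda_i^{-1}=0\Big\}\,,
\end{equation}
a hypersurface in $(\CC^*)^n$. On each irreducible component of $Z$, any $n-1$ of the variables $\lda_0,\dots,\lda_n$ are independent. By symmetry it suffices to check this for $\lda_2,\dots,\lda_n$. If they were dependent, $\Delta_\tpp$ would vanish identically in $\lda_1$ over that component. This requires $\sum_{i\ge2}\lda_i=\sum_{i\ge2}\lda_i^{-1}=0$, which has codimension two when $n\ge4$, a contradiction. It follows that a generic point of $Z$ is resonant, and that its ratios $\lda_i/\lda_1$, $i\ne1$, avoid any given finite set.

Letting $\nu\to\infty$ in \eqref{boost} gives $\widetilde\cA=\varepsilon^{n+1}\cA$. By induction on $n$, $\tV^{(k)}(0)=\varepsilon^kv_k$ for all $k\geq2$. So $\tV(\phi)=V(\varepsilon\phi)$ up to a constant. If $T$ is constant, Theorem \ref{rigidity} shows that the defect is equivalent to the gluing \eqref{gluing}.

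If $T$ is not constant, it has a zero $\lda_*\in\CC^*$. Let $n\ge4$ and set $\nu=\lda_*/\lda_1$ in \eqref{boost}. At a generic point of $Z$ the other factors are finite, so $\cA=0$. By continuity, $\cA=0$ at every resonant point: all tree amplitudes with five or more particles vanish.

The last step follows \cite{Gab}. Scale $m$ to $1$. For $n=4$ we have on $Z$
\begin{equation}
\cA=v_5-v_3v_4\sum\frac1{\Delta_{ij}}+v_3^3\sum\frac1{\Delta_{ij}\Delta_{kl}}\,,\qquad\Delta_{ij}=-1-\frac{\lda_i}{\lda_j}-\frac{\lda_j}{\lda_i}\,.
\end{equation}
The sums run over the ten pairs, and the fifteen pairs of disjoint pairs, in $\{0,\dots,4\}$. At the fifth roots of unity, and at $(1,1,1,q,q^{-1})$ with $q+q^{-1}=-3$, this gives
\begin{equation}
v_5-5v_3v_4+10v_3^3=0\,,\qquad v_5-\tfrac{15}8v_3v_4+\tfrac58v_3^3=0\,.
\end{equation}
Hence $v_3(v_4-3v_3^2)=0$. Thus $V-V(0)$ agrees to fourth order with one of the potentials
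\begin{equation}\label{list}
\frac{m^2}2\phi^2\,,\quad\frac{m^2}{\beta^2}(1-\cos\beta\phi)\,,\quad\frac{m^2}{\beta^2}(\cosh\beta\phi-1)\,,\quad\frac{m^2}{6\beta^2}\big(e^{2\beta\phi}+2e^{-\beta\phi}-3\big)\,,
\end{equation}
with $\beta$ real and non-zero. All their tree amplitudes with five or more particles vanish \cite[Section 2]{Gab}. Since $\cA=0$ determines $v_{n+1}$ from $v_3,\dots,v_n$ for $n\geq4$, the agreement holds to all orders. We conclude:

\begin{theorem}\label{potentials}
Consider a canonical defect between two scalar fields with analytic potentials $V$ and $\tV$, having a non-degenerate rest state at the vacuum $\phi=\tphi=0$. If it conserves momentum, then $\tV(\phi)=V(\pm\phi)$ up to a constant. Moreover, either the defect is equivalent to the gluing \eqref{gluing}, or $V$ is, up to a constant, the free, sine-Gordon, sinh-Gordon or Tzitz\'eica potential \eqref{list}.
\end{theorem}

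For massive potentials, this extends the result of \cite{CZ18} from type II defects to any finite number of internal variables and any kinetic term giving a junction.

\section{Conclusions}\label{conclusions}

We have used the canonical property of \cite{CK,Cau} as a starting point for classifying defects. Combined with a single extra conservation law, it has three consequences.
\begin{itemize}
\item The defect does not diffract, and its nonlinear response is fixed by its linear scattering matrix. This holds for any massive potential.
\item In the sine-Gordon model, frozen B\"acklund transformations generate all integrable defects and junctions. The classical system with reflection and transmission asked for in \cite{Cau} does not exist within this class.
\item Conservation of momentum implies integrability, both of the defect (Theorem \ref{momentum}) and, for one field, of the bulk (Theorem \ref{potentials}).
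\end{itemize}

The hypotheses limit these statements. We assumed finitely many internal variables and a non-degenerate rest state, so non-local realizations of the algebras of \cite{MRS} are not excluded. Equivalence concerns solutions that start from rest, and says nothing about internal states that incoming waves cannot reach. Theorem \ref{momentum} does not cover charges that distinguish fields of equal mass.

For the other affine Toda theories, Theorem \ref{rigidity} reduces the classification at the vacuum to deciding which linear scattering matrices occur. It would also be interesting to adapt the argument to the nonlinear Schr\"odinger equation, where the vacuum has no mass gap.

\section*{Appendix}
\appendix

\section{Proof of Proposition \ref{volterra}}\label{AppA}

Fix a final time $t_1$ and a number $\mu$ larger than $\|A\|$ for both junctions. Let $\cX$ be the Banach space of continuous functions $y$ on $(-\infty,t_1]$ such that $e^{-\mu t}y(t)\to0$ as $t\to-\infty$, with norm $\sup|e^{-\mu t}y(t)|$. By the implicit function theorem, the equation
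\begin{equation}
z(t)=\int_{-\infty}^te^{A(t-\tau)}\big[F(z,a)-Az\big](\tau)\,d\tau
\end{equation}
has a unique small solution in $\cX$ for each small $a\in\cX$, and it depends analytically on $a$. The $n$th derivative at $0$ of the map $a\mapsto u$, evaluated on the functions $a_ie^{s_it}$ with $s_i>\mu$, is
\begin{equation}
u^{[n]}(s_1,\dots,s_n)(a_1,\dots,a_n)\,e^{(s_1+\dots+s_n)t}\,.
\end{equation}
Finite sums of these exponentials are dense in $\cX$, by the Weierstrass theorem in the variable $e^t$. So the two junctions give the same $u$ for all small $a\in\cX$.

Let $a$ be such a finite sum, of any size. A time translate of $a$ is small in $\cX$, so the two outputs agree for all sufficiently negative $t$. They are analytic in $t$, hence they agree for as long as both solutions exist.

Finally, let $a$ be continuous and vanish for $t\le t_0$, and suppose that both solutions starting from rest exist on $[t_0,t_1]$. Approximate $a$ in $\cX$ by finite sums of exponentials. The corresponding solutions tend to zero on $(-\infty,t_0]$, by the first step applied on that interval. By continuous dependence on the data, they eventually exist on $[t_0,t_1]$ and converge there to the two given solutions. These therefore have the same $u$, and the same $p=a-\dot u-Mu$.

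\section{Construction of the defect contribution in Theorem \ref{all}}\label{AppB}

Let $K$ satisfy \eqref{vanishing} and be a function of $\xi=(z,a,\dots,a^{(r-1)})$, with $r\geq1$. Since $0$ is not an eigenvalue of $A$, we can choose $L>0$ such that no eigenvalue lies in $(2\pi i/L)\ZZ$. By the implicit function theorem, each small $L$-periodic input of class $C^{r-1}$ has a unique small $L$-periodic response, which depends analytically on it. So $a\mapsto\int_0^LK\,dt$ is analytic near $0$. Its $n$th derivative on Fourier modes is $LK^{[n]}$ if the frequencies sum to zero, and is zero otherwise. By \eqref{vanishing} and the density of trigonometric polynomials, $\int_0^LK\,dt=0$ on every small $L$-periodic solution.

Regard $a^{(r)}$ as a control for the variable $\xi$. The linearized system is controllable, because adding integrators to the input preserves controllability. By the inverse function theorem, there are controls that steer $0$ to any small $\xi$ in time $L/3$, and others that steer $\xi$ to $0$ in time $L/3$. They can be chosen to depend analytically on $\xi$ and to vanish for $\xi=0$. Let $G_-(\xi)$ and $G(\xi)$ be the integrals of $K$ along the two resulting trajectories. Both are analytic functions of $\xi$.

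Take a small solution $\xi(t)$ on a short interval $[t_0,t]$. Precede it by the first trajectory, follow it by the second, and then wait at $0$. This produces a small $L$-periodic solution, so
\begin{equation}
G_-(\xi(t_0))+\int_{t_0}^tK\,d\tau+G(\xi(t))=0\,.
\end{equation}
Differentiating with respect to $t$ gives $K+dG/dt=0$, which is \eqref{conserved}.

\end{document}
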